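# A short proof of the first-order equation for matrix spherical functions of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Pruijssen and Román proved that the degree-zero matrix spherical function $\Psi_0$ of a compact Gelfand pair of rank one satisfies a first-order differential equation, and deduced that it yields a matrix valued classical pair. Their proof rests on a three-term recurrence established case by case from branching laws, with computer algebra for $F_4$. We prove the recurrence, the equation and these consequences without any branching law and without the radial part formula for the Casimir operator. The new step is a bound on the degrees of the rows of the matrix spherical functions.

## 1. The theorem

Let $(G,K)$ be one of the pairs of [vPR]. These are the symmetric pairs

$$(\mathrm{SU}(n+1),\mathrm U(n))_{n\ge1},\quad (\mathrm{SO}(n+1),\mathrm{SO}(n))_{n\ge3},$$
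$$(\mathrm{USp}(2n),\mathrm{USp}(2n-2)\times\mathrm{USp}(2))_{n\ge3},\quad (F_4,\mathrm{Spin}(9)),$$

together with $(\mathrm{Spin}(7),G_2)$ and $(G_2,\mathrm{SU}(3))$.

Write $\mathfrak g,\mathfrak k,\dots$ for complexified Lie algebras. Let $\kappa$ be a positive multiple of the Killing form and $\Omega$ its Casimir operator. Let $A\subset G$ be a circle whose Lie algebra is orthogonal to $\mathfrak k$, and put $M=Z_K(A)$ and $p=|A\cap K|$. Identify $A_{\mathbb C}$ with $\mathbb C^\times$, with coordinate $z$. Let $H_A\in\mathfrak a$ be the element that acts as $z\partial_z$, and put $r=1/\kappa(H_A,H_A)$.

Let $\sigma$ be the fundamental spherical weight and $\phi$ its zonal spherical function, with $\phi(e)=1$ and $\Omega\phi=\lambda_1\phi$. Put $m=\min\phi$ and $x=(\phi-m)/(1-m)$. The function $x$ parametrizes $K\backslash G/K$ by $[0,1]$ and carries Haar measure to a multiple of a Jacobi weight $(1-x)^\alpha x^\beta dx$.

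Fix an irreducible unitary $K$-module $V$ that **occurs at most once in every irreducible $G$-module**. This includes every $K$-type considered in [vPR]. Let $P$ be the set of highest weights of the irreducible $G$-modules $\pi_\lambda$ containing $V$. For $\lambda\in P$ put
$$\Phi_\lambda(g)=\iota^*\pi_\lambda(g)\,\iota\in\operatorname{End}V,$$
where $\iota$ is an isometric $K$-embedding of $V$.

**Theorem.**

**(a)** *The set $P$ is a finite disjoint union of rays $b_j+\mathbb N\sigma$, $1\le j\le N$. The module $V$ is a direct sum of $N$ inequivalent irreducible $M$-modules $V_1,\dots,V_N$.*

*For $d\ge0$, let $\Psi_d(z)$ be the $N\times N$ matrix whose $(i,j)$ entry is the scalar by which $\Phi_{b_j+d\sigma}(z)$ acts on $V_i$. Let $\Lambda_d$ be the diagonal matrix of the eigenvalues of $\Omega$ on these $N$ functions.*

**(b)** *There are constant matrices $A_d,B_d,C_d$, with $A_d$ invertible, such that*
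$$\phi\Psi_d=\Psi_{d+1}A_d+\Psi_dB_d+\Psi_{d-1}C_d\qquad(\Psi_{-1}=0).$$

**(c)** *On $\mathbb C^\times$,*
$$2rz^2\phi'(z)\Psi_0'(z)=\Psi_0(z)\bigl(R\phi(z)+S\bigr),$$
*where $R=A_0^{-1}\Lambda_1A_0-\Lambda_0-\lambda_1$ and $S=\Lambda_0B_0-B_0A_0^{-1}\Lambda_1A_0$.*

**(d)** *The matrix $\Psi_0(z)$ is invertible whenever $\phi'(z)\ne0$.*

**(e)** *Use $x$ as a coordinate on the arc $0<\arg z<\pi/p$ of $A$, and put*
$$\widetilde R=-\frac{R}{2rp^2},\qquad \widetilde S=-\frac{S+mR}{2rp^2(1-m)}.$$
*Then $x(1-x)\partial_x\Psi_0=\Psi_0(\widetilde S+x\widetilde R)$. The functions $Q_d=\Psi_0^{-1}\Psi_d$ are polynomials in $x$ of degree $d$ with invertible leading coefficient. They are orthogonal for the positive definite weight*
$$W=(1-x)^\alpha x^\beta\,\Psi_0^*T\Psi_0,\qquad T=\operatorname{diag}(\dim V_i).$$
*The operator*
$$D=x(x-1)\partial_x^2+\left[\frac{\lambda_1}{rp^2}\Bigl(x+\frac{m}{1-m}\Bigr)-2\widetilde S-2x\widetilde R\right]\partial_x+\frac{\Lambda_0}{rp^2}$$
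*is symmetric for $W$, and $DQ_d=Q_d\Lambda_d/(rp^2)$. Thus $(W,D)$ is a matrix valued classical pair.*

Part (c) is the main theorem of [vPR], Theorem 3.3. Parts (d) and (e) are its consequences there: Corollary 3.4, Theorem 3.5 and Corollary 3.6. Parts (a) and (b) are inputs to that paper. We prove all five parts.

## 2. Earlier work and what is new

In [vPR], part (c) is obtained by applying the radial part of $\Omega$ to the recurrence (b). The difficulty lies in (b): multiplication by $\phi$ must raise $d$ by at most one. For this, [vPR, Theorem 2.2] quotes the degree inequality of Heckman and van Pruijssen [HvP, Theorem 1.2]. They compute the weights $b_j$ for every pair and every admissible family of $K$-types, and then verify the inequality case by case. The computation uses the branching laws of Weyl, Murnaghan and Lepowsky, separate analyses of the two pairs involving $G_2$, and computer algebra for $F_4$.

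The higher-rank theory of Koelink, van Pruijssen and Román [KvPR] assumes the corresponding properties of $P$ and verifies them for one family. Pezzini and van Pruijssen [PvP] compute $P$ for all strictly indecomposable multiplicity free systems, using the combinatorial classification data of spherical varieties. I know of no earlier proof of (b) or (c) in this generality that avoids computing the $b_j$.

**The proof below never computes them.** It attaches a height $h_i$ to each $V_i$. One explicit formula, (4), controls how $\mathfrak k$ changes heights. This gives a bound on the degree of each *row* of $\Psi_d$, and (b) follows by comparing leading terms, as for scalar orthogonal polynomials. The evident bound on the degree of each *column*, noted in [vPR], does not suffice when the heights are far apart.

All symmetric pairs are treated together, and the two other pairs need a few lines in Lemma 3. The classification of the admissible $V$ is not used. The radial part formula is replaced by the Leibniz rule on $G$.

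Several ingredients are borrowed. Part (a), and the use of Cartan multiplication to produce the rays, are known [Ko, C, HvP]; we reprove (a) along the way. Arguing by leading exponents goes back to Vretare [V]. Formula (4) is modelled on the first Rankin–Cohen bracket. The idea of applying $\Omega$ to the recurrence is that of [vPR].

## 3. Standard facts

None of the facts (F1)–(F4) involves $V$. See [Kn, Theorems 5.104 and 8.49, and Chapter VI] and [He, Chapter V, §4]. For the two non-symmetric pairs, whose quotients are round spheres, see also [HvP, §3].

Let $H$ be the positive multiple of $H_A$ for which the smallest positive eigenvalue of $\operatorname{ad}H$ is $1$. Let $\mathfrak g_j$ be the eigenspaces of $\operatorname{ad}H$, and put $\mathfrak n=\mathfrak g_{>0}$. Highest weights refer to a maximal torus containing $A$ and a positive system containing the roots of $\mathfrak n$. Put $q=\sigma(H)$.

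**(F1)** We have $\mathfrak g=\mathfrak k+\mathfrak g_{\ge0}$ (Iwasawa decomposition) and $Z_G(A)=MA$. The grading is by integers, and $\mathfrak g_{\pm(j+1)}=[\mathfrak g_{\pm1},\mathfrak g_{\pm j}]$ for $j\ge1$.

**(F2)** The $\mathfrak n$-invariants of $\pi_\lambda$ form the eigenspace of $H$ for its largest eigenvalue $\lambda(H)\ge0$. They form an irreducible $MA$-module of highest weight $\lambda$. For $\lambda=\sigma$ this module is a character with kernel $M$ (Cartan–Helgason), equal to $z^p$ on $A$.

**(F3)** The group $K$ is transitive on the distance spheres about the base point of $G/K$, and $G=KAK$. On $A$ we have $x=(z^p+2+z^{-p})/4$.

**(F4)** The root systems give the following values.

- For the symmetric pairs, $q=1$ (spheres) or $q=2$ (the other spaces).
- For $(\mathrm{Spin}(7),G_2)$, we have $H=(1,1,1)$ and $\sigma=(\frac12,\frac12,\frac12)$. So $q=\frac32$, and $\mathfrak g_j=0$ for $|j|>2$.
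- For $(G_2,\mathrm{SU}(3))$, the weight $\sigma$ is a short root and $H$ is its coroot. So $q=2$, $\dim\mathfrak g_{-2}=1$, and $\mathfrak g_j=0$ for $|j|>3$. Here $M=\mathrm{SU}(2)$.

Put $\mathfrak k_j=\mathfrak k\cap\mathfrak g_{\ge-j}$ for $j\ge1$. By (F1) the projection $\mathfrak k_j\to\mathfrak g_{-j}$ is onto. Lifting the relation $\mathfrak g_{-j-1}=[\mathfrak g_{-1},\mathfrak g_{-j}]$ gives
$$\mathfrak k_{j+1}=\mathfrak k_j+[\mathfrak k_1,\mathfrak k_j].\tag{1}$$
In particular, $\mathfrak k_1$ generates $\mathfrak k$.

## 4. Heights

Let $\Gamma$ be the space of $G$-finite functions $s:G\to V$ with $s(kg)=k\,s(g)$ for $k\in K$. The group $G$ acts by right translation. By Frobenius reciprocity,
$$\Gamma=\bigoplus_{\lambda\in P}\Gamma_\lambda,\qquad \Gamma_\lambda\cong\pi_\lambda .$$
Evaluation $\varepsilon(s)=s(e)$ is a $K$-map $\Gamma\to V$, and it is nonzero on each $\Gamma_\lambda$.

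By (F1) and Poincaré–Birkhoff–Witt, $\Gamma_\lambda=U(\mathfrak k)\Gamma_\lambda^{\mathfrak n}$. Hence $\varepsilon$ is nonzero on $\Gamma_\lambda^{\mathfrak n}$. Since $A$ acts on $\Gamma_\lambda^{\mathfrak n}$ by scalars, this space is an irreducible $M$-module, so $\varepsilon$ embeds it in $V$.

Apply this to the trivial $K$-module and $\lambda=\sigma$. We obtain a left $K$-invariant scalar function $f$ with
$$f(e)=1,\qquad \mathfrak nf=\mathfrak mf=0,\qquad Hf=qf.$$

**Lemma 1.** *The set $P$ is a finite disjoint union of rays $b_i+\mathbb N\sigma$. The $M$-module $V_i=\varepsilon(\Gamma^{\mathfrak n}_{b_i+d\sigma})$ does not depend on $d$, and the $V_i$ are pairwise inequivalent.*

*Proof.* For $\lambda\in P$, the space $f\Gamma_\lambda^{\mathfrak n}\subset\Gamma^{\mathfrak n}$ is an irreducible $MA$-module of highest weight $\lambda+\sigma$. Hence $\lambda+\sigma\in P$ and $\Gamma^{\mathfrak n}_{\lambda+\sigma}=f\Gamma^{\mathfrak n}_\lambda$. This space has the same image under $\varepsilon$ as $\Gamma_\lambda^{\mathfrak n}$. Since $\lambda(H)\ge0$ on $P$, each coset of $\mathbb Z\sigma$ that meets $P$ does so in a ray.

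If $\Gamma_\lambda^{\mathfrak n}$ and $\Gamma_{\lambda'}^{\mathfrak n}$ are equivalent under $M$, they differ by a character of $MA/M$. Then $\lambda-\lambda'\in\mathbb Z\sigma$ by (F2). So different rays give inequivalent submodules of $V$, and there are only finitely many. ∎

Call $h_i=b_i(H)$ the *height* of $V_i$, and number the $V_i$ so that $h_1\le\dots\le h_N$. Being inequivalent, the $V_i$ are mutually orthogonal. For real $c$ put
$$V_{\le c}=\bigoplus_{h_i\le c}V_i,\qquad V_{\ge c}=\bigoplus_{h_i\ge c}V_i .$$
Since $H$ acts on $\Gamma^{\mathfrak n}_{b_i+d\sigma}$ by $h_i+qd\ge h_i$, we have
$$u\in\Gamma^{\mathfrak n},\ \ Hu=cu\quad\Longrightarrow\quad u(e)\in V_{\le c}.\tag{2}$$

Say that $Z\in\mathfrak k$ *raises height by at most $\delta$* if $ZV_i\subset V_{\le h_i+\delta}$ for all $i$. Such bounds add under brackets.

**Lemma 2.** *Every element of $\mathfrak k_1$ raises height by at most $q-1$.*

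*Proof.* For $X\in\mathfrak g_1$ and $Y\in\mathfrak g_{-1}$ we have $\kappa(H,[X,Y])=\kappa(X,Y)$. Since $\mathfrak g_0=\mathfrak m\oplus\mathbb CH$ is an orthogonal sum,
$$XYf=[X,Y]f=q\,\frac{\kappa(X,Y)}{\kappa(H,H)}\,f .$$
The form $\kappa$ pairs $\mathfrak g_1$ and $\mathfrak g_{-1}$ perfectly. So there are bases $(X_a)$ of $\mathfrak g_1$ and $(Y_a)$ of $\mathfrak g_{-1}$ with
$$X_aY_bf=\delta_{ab}f.\tag{3}$$

Let $Z\in\mathfrak k_1$, and let $Y$ be its component in $\mathfrak g_{-1}$. Let $v\in V_i$, and write $v=s(e)$ with $s\in\Gamma_{b_i}^{\mathfrak n}$. Define
$$u=f\cdot Ys-\sum_b\,(Y_bf)\cdot[X_b,Y]s\ \in\Gamma.\tag{4}$$
Then $Hu=(h_i+q-1)u$. The functions $f$, $s$ and $[X_b,Y]s$ are killed by $\mathfrak n$, so (3) gives
$$X_au=f\cdot[X_a,Y]s-f\cdot[X_a,Y]s=0 .$$
As $\mathfrak g_1$ generates $\mathfrak n$, we get $u\in\Gamma^{\mathfrak n}$. By (2), $u(e)\in V_{\le h_i+q-1}$.

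Both $Z-Y$ and $[X_b,Y]$ lie in $\mathfrak g_{\ge0}$, which preserves $\Gamma_{b_i}^{\mathfrak n}$. Therefore
$$Zv=(Zs)(e)\equiv(Ys)(e)\equiv u(e)\pmod{V_i}.$$
Since $q\ge1$, it follows that $Zv\in V_{\le h_i+q-1}$. ∎

By Lemma 2 and (1), the nonzero subspace $\bigoplus_i V_i$ is $\mathfrak k$-stable. It therefore equals $V$. **This proves (a).**

**Lemma 3.** *We have $\mathfrak k_1V_{\ge c}\subset V_{\ge c-1}$ for all $c$.*

*Proof.* Let a bar denote conjugation with respect to the compact real form. The adjoint of $Z\in\mathfrak k$ on $V$ is $-\overline Z$. So it suffices to show that $\overline{\mathfrak k_1}$ raises height by at most $1$. We use Lemma 2 and (F4).

*Symmetric pairs.* Both conjugation and the Cartan involution $\theta$ send $H$ to $-H$, and $\theta$ fixes $\mathfrak k$ pointwise. Hence $\overline{\mathfrak k_1}=\mathfrak k\cap\mathfrak g_{\le1}=\theta\mathfrak k_1=\mathfrak k_1$. This raises height by at most $q-1\le1$.

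*The pair $(\mathrm{Spin}(7),G_2)$.* Here $q-1=\frac12$, and $\mathfrak k=\mathfrak k_1+[\mathfrak k_1,\mathfrak k_1]$ by (1). So all of $\mathfrak k$ raises height by at most $1$.

*The pair $(G_2,\mathrm{SU}(3))$.* Here $q-1=1$. Write $\mathfrak k_2=\mathfrak k_1\oplus\mathbb CZ_0$ with $\mathbb CZ_0$ stable under $M=\mathrm{SU}(2)$. Then $M$ fixes $Z_0$, so $Z_0$ preserves each $V_i$ by (a). By (1), $\mathfrak k=\mathfrak k_1+\mathbb CZ_0+[\mathfrak k_1,Z_0]$. Again all of $\mathfrak k$ raises height by at most $1$. ∎

Now put $h=\operatorname{diag}(h_1,\dots,h_N)$ and $a_t=\exp(tH)\in A_{\mathbb C}$ for real $t$.

**Lemma 4 (row degrees).** *The limit*
$$L_d=\lim_{t\to+\infty}e^{-qdt}\,e^{-th}\,\Psi_d(a_t)$$
*exists and is upper triangular with positive diagonal.*

*Proof.* Let $\lambda=b_j+d\sigma$, and let $E_k$ be the $k$-eigenspace of $H$ in $\Gamma_\lambda$. We claim that
$$\varepsilon(E_k)\subset V_{\ge k-qd}.\tag{5}$$
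We use downward induction on $k$. For the largest eigenvalue $k=h_j+qd$, the image is $V_j$, so (5) holds.

For smaller $k$, we have $E_k=\mathfrak g_{-1}E_{k+1}$, because $\mathfrak g_{-1}$ generates $\mathfrak g_{<0}$. Let $s\in E_{k+1}$ and $Y\in\mathfrak g_{-1}$. By (F1), $Y=Z+X$ with $Z\in\mathfrak k_1$ and $X\in\mathfrak g_{\ge0}$. Then
$$\varepsilon(Ys)=Z\varepsilon(s)+\varepsilon(Xs).$$
By induction, both $\varepsilon(s)$ and $\varepsilon(Xs)$ lie in $V_{\ge k+1-qd}$. Lemma 3 now gives (5).

Scale the invariant inner product on $\Gamma_\lambda$ so that $\iota=(\varepsilon|_{\Gamma_\lambda})^*$ is an isometry. For a unit vector $v\in V_i$,
$$\Psi_d(a_t)_{ij}=\langle\iota v,e^{tH}\iota v\rangle=\sum_kc_ke^{kt},$$
where $c_k$ is the squared norm of the orthogonal projection of $\iota v$ to $E_k$. Thus $c_k>0$ exactly when $v$ is not orthogonal to $\varepsilon(E_k)$.

By (5), this forces $k\le h_i+qd$. So the limit exists, and $(L_d)_{ij}=c_{h_i+qd}$. For $i=j$ we have $\varepsilon(E_{h_i+qd})=V_j$, so the entry is positive. For $i>j$ this image is $0$ or $V_j$, so the entry vanishes. ∎

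## 5. Proof of (b)–(e)

Let $F_d$ be the row $(\Phi_{b_1+d\sigma},\dots,\Phi_{b_N+d\sigma})$ of functions on $G$. Its restriction to $A$ is encoded by $\Psi_d$. By Peter–Weyl, the $\Phi_\lambda$ form a basis of the space of $G$-finite functions $\Phi:G\to\operatorname{End}V$ with $\Phi(kgk')=k\Phi(g)k'$. This basis is orthogonal for $\int_G\operatorname{tr}(\Phi^*\Phi')\,dg$.

**Proof of (b).** Expand $\phi F_d=\sum_{n\le l}F_nC_{n,d}$ with constant matrices $C_{n,d}$ and $C_{l,d}\neq0$. Evaluate the corresponding identity for the $\Psi_n$ at $a_t$, and multiply it on the left by $e^{-th}$. By (F3), $e^{-qt}\phi(a_t)\to\gamma=(1-m)/4>0$. So Lemma 4 gives
$$e^{q(d+1)t}\bigl(\gamma L_d+o(1)\bigr)=e^{qlt}\bigl(L_lC_{l,d}+o(1)\bigr).$$
Both $\gamma L_d$ and $L_lC_{l,d}$ are nonzero. Hence $l=d+1$, and $A_d=C_{d+1,d}=\gamma L_{d+1}^{-1}L_d$ is invertible.

Thus multiplication by $\phi$ raises $d$ by at most one. It is a symmetric operator, since $\phi$ is real. By orthogonality it also lowers $d$ by at most one. ∎

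**Proof of (c).** Let $a\in A$ be close to $e$, with $a\ne e$. By (F3), $KaK$ is a hypersurface, and $\phi$ is constant on it. Its complexified tangent space at $a$, translated to $e$, is $\mathfrak k+\operatorname{Ad}(a^{-1})\mathfrak k$. This space is orthogonal to $H$ and has codimension one, so it equals $H^\perp$. By analyticity,
$$X\phi=0\ \text{ on } A\qquad\text{for all }X\in H^\perp.\tag{6}$$

Write $\Omega$ as $rH_A^2$ plus the sum of the squares of an orthonormal basis of $H^\perp$. For a smooth function $F$ on $G$ and a polynomial $w$ in $\phi$, the Leibniz rule and (6) give
$$\Omega(Fw)=(\Omega F)w+F\,\Omega w+2r\,(z\partial_zF)(z\partial_zw)\quad\text{on }A.\tag{7}$$

Take $F=F_0$ and $w=\phi$. We have $\phi F_0=F_1A_0+F_0B_0$ and $\Omega F_d=F_d\Lambda_d$, so (7) becomes
$$2rz^2\phi'\Psi_0'=\Psi_1\Lambda_1A_0+\Psi_0\Lambda_0B_0-\phi\Psi_0(\Lambda_0+\lambda_1).$$
Substituting $\Psi_1=\Psi_0(\phi-B_0)A_0^{-1}$ turns the right side into $\Psi_0(R\phi+S)$. Both sides are Laurent polynomials, so the identity holds on $\mathbb C^\times$. ∎

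**Proof of (d).** On the connected set $\{\phi'\ne0\}$, part (c) and Liouville's formula give
$$(\det\Psi_0)'=\frac{\operatorname{tr}(R\phi+S)}{2rz^2\phi'}\,\det\Psi_0 .$$
So $\det\Psi_0$ vanishes either everywhere or nowhere on this set. It is not identically zero, because $L_0$ is invertible. ∎

**Proof of (e).** By (F3) and the definition of $x$,
$$(z\partial_zx)^2=p^2x(x-1),\qquad \Omega x=\lambda_1\Bigl(x+\frac m{1-m}\Bigr).$$
The definitions of $\widetilde R$ and $\widetilde S$ say that
$$R\phi+S=-2rp^2(1-m)(\widetilde S+x\widetilde R).$$
With these identities, (c) becomes $x(1-x)\partial_x\Psi_0=\Psi_0(\widetilde S+x\widetilde R)$.

The recurrence in (b) was proved on $G$. By induction it gives $F_d=F_0Q_d(x)$, with $Q_d$ of degree $d$ and invertible leading coefficient.

For any matrix polynomial $Q$, formula (7) and part (c) give
$$\Omega\bigl(F_0Q(x)\bigr)=F_0\Bigl[\Omega\bigl(Q(x)\bigr)+\frac{R\phi+S}{1-m}\,Q'(x)+\Lambda_0Q(x)\Bigr].$$
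This holds on $A$, hence on $G=KAK$. By (6) and the chain rule,
$$\Omega\bigl(Q(x)\bigr)=rp^2x(x-1)Q''(x)+(\Omega x)\,Q'(x).$$
Therefore
$$\Omega(F_0Q)=rp^2\,F_0\,DQ.\tag{8}$$
Taking $Q=Q_d$ and using (d) gives $DQ_d=Q_d\Lambda_d/(rp^2)$.

Finally, let $u,w$ be $\mathbb C^N$-valued polynomials in $x$. The function $\operatorname{tr}((F_0u)^*F_0w)$ is $K$-biinvariant and equals $u^*\Psi_0^*T\Psi_0w$ on $A$. Hence
$$\int_G\operatorname{tr}\bigl((F_0u)^*F_0w\bigr)\,dg=\text{const}\cdot\int_0^1u^*Ww\,dx,$$
with a positive constant. The weight $W$ is positive definite on $(0,1)$ by (d). The $Q_d$ are orthogonal because the $\Phi_\lambda$ are. By (8), $D$ is symmetric because $\Omega$ is symmetric on $G$. ∎
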